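\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathtt{tb}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Lagrangian Approximation of Smooth Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth surface in a four-dimensional exact symplectic cobordism, all of whose components meet both ends, can be approximated by an exact Lagrangian cobordism between stabilised Legendrian links. The number of stabilisations has no uniform bound, even for concordances in one fixed contact sphere. We deduce an existence $h$-principle for exact Lagrangian surfaces with loose ends in overtwisted symplectisations, which covers caps and closed surfaces. We also show that one stabilisation of each sign gives any Legendrian knot in the standard sphere infinitely many knotted Lagrangian self-concordances, which is optimal.
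\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Pseudoholomorphic curves put strong constraints on Lagrangian surfaces with Legendrian boundary. For instance, the Lagrangian discs that fill the standard Legendrian unknot are unknotted \cite{EP}, and so are the Lagrangian concordances from this knot to itself \cite{CDGG}. Such constraints weaken when the concave boundary is stabilised. In dimension at least six this is explained by the $h$-principle of Eliashberg and Murphy \cite{EMu}. In dimension four the picture is less complete, and we first recall what is known.

Lin constructed exact Lagrangian caps for sufficiently stabilised knots \cite{Lin}. Dimitroglou Rizell \cite[Theorem 1.1]{DR} proved that a totally real concordance in a symplectisation, after it has been lengthened by a long trivial cylinder, is $C^0$-close to a Lagrangian concordance between sufficiently stabilised knots. This has led to non-regular concordances \cite{DRG} and to non-decomposable cobordisms of positive genus \cite{GK}. Etnyre and Leverson realised ribbon cobordisms by Lagrangians after stabilisation \cite{EL}, and Guadagni found an explicit non-decomposable concordance that uses five stabilisations \cite{Gu}. Symplectisations of overtwisted three-manifolds contain exact Lagrangian tori and Klein bottles \cite{DR2}, and for overtwisted spheres infinitely many knot types of tori occur \cite[Theorem 1.5]{DR}.

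Here we prove the approximation theorem for surfaces of any topological type, in any exact cobordism, with no totally real hypothesis and no lengthening. We then study how many stabilisations are needed.

Let $(X^4,d\lambda)$ be an exact symplectic manifold, not necessarily compact, whose boundary $Y_-\sqcup Y_+$ has collars $[0,\delta)_t\times Y_-$ and $(-\delta,0]_t\times Y_+$ on which $\lambda=e^t\alpha_\pm$ for contact forms $\alpha_\pm$. A \textbf{cobordism} is a compact properly embedded surface $\Sigma\subset X$ that is tangent to $\partial_t$ near its boundary. It may be disconnected or non-orientable. It is \textbf{exact Lagrangian} if $\lambda|_{T\Sigma}=df$ for a function $f$ that vanishes near $\partial\Sigma$. In a symplectisation $\R\times Y$ we allow cobordisms of any length and extend them by cylindrical ends. A \textbf{Lagrangian concordance} is a Lagrangian cobordism that is an annulus with one boundary component at each end. An isotopy of $\Sigma$ is \textbf{$\epsilon$-small} if each point of $\Sigma$ stays within distance $\epsilon$ of its initial position. We write $S_\pm$ for the two stabilisations, and $S^k=S_+^kS_-^k$.

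A cobordism with Legendrian boundary is \textbf{formally Lagrangian} if its tangent planes are homotopic, relative to the boundary, to a field of Lagrangian planes. This is a numerical condition. Fix a compatible almost complex structure $J$. A generic $\Sigma$ has finitely many complex tangencies, each of index $\pm1$. On an oriented component, let $n_+$ and $n_-$ be the sums of the indices of the positively and of the negatively oriented tangencies. On a non-orientable component, let $n$ be the sum of all indices. By obstruction theory, $\Sigma$ is formally Lagrangian precisely when all these numbers vanish; see \cite{Fo}. Gromov's $h$-principle \cite[19.4.1]{EMi} then makes $\Sigma$ totally real by an arbitrarily small isotopy that is fixed near the boundary. The same holds relative to a subsurface near which $\Sigma$ is Lagrangian, if we count on each component of its complement. For a connected oriented cobordism between knots in $\R\times S^3$ the conditions read $\tb(\Lambda_+)-\tb(\Lambda_-)=-\chi(\Sigma)$ and $\rot(\Lambda_+)=\rot(\Lambda_-)$; cf.\ \cite[Appendix A]{DRG}.

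\begin{thm}\label{thm:main}
Let $\Sigma\subset X$ be a cobordism each of whose components meets both $Y_-$ and $Y_+$. For every $\epsilon>0$ there is an $\epsilon$-small isotopy through cobordisms from $\Sigma$ to an exact Lagrangian cobordism $L$. Moreover:
\begin{enumerate}
\item Suppose that $\partial\Sigma$ is Legendrian, and choose two boundary arcs $I_\pm\subset Y_\pm$ in each component. Then $\partial L$ can be obtained from $\partial\Sigma$ by stabilisations in these arcs, and the isotopy can be fixed near the rest of $\partial\Sigma$.
\item If in addition $\Sigma$ is formally Lagrangian, e.g.\ totally real, then for every sufficiently large $k$ we can use exactly $k$ stabilisations of each sign in each arc.
\item Let $A\subset\Sigma$ be a compact subsurface with corners near which $\lambda|_{T\Sigma}=df$, with $f=0$ near $A\cap\partial\Sigma$. All of the above holds with the isotopy fixed near $A$, if ``component'' means component of $\Sigma\setminus A$ and the formal condition is taken relative to $A$.
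\end{enumerate}
\end{thm}

\begin{rmk}
Neither end can be dropped from the hypothesis. In the symplectisation of the standard sphere, a Lagrangian disc with concave boundary would give a slice knot with $\tb=1$, which the slice--Bennequin inequality forbids. A slice disc whose convex boundary has maximal $\tb<-1$ cannot be made Lagrangian either.
\end{rmk}

The proof uses the ``coil springs'' of \cite[Section 4]{DR}, i.e.\ stacks of zig-zags that grow with $t$. We give a closed formula for the resulting surface, which also works in families. This yields an analogue for surfaces of the theorem of Fuchs and Tabachnikov \cite{FT}. Stabilisation of a Lagrangian along an arc is defined in Section \ref{sec:blocks}.

\begin{thm}\label{thm:unique}
Let $L_0$ and $L_1$ be connected exact Lagrangian cobordisms that are joined by an isotopy of totally real cobordisms fixed near the boundary. Let $\gamma_0\subset L_0$ be an embedded arc from $Y_-$ to $Y_+$, and let $\gamma_1\subset L_1$ be its image. For all large $k$, the $L_i$ have $k$-fold stabilisations along $\gamma_i$ that are Hamiltonian isotopic relative to the boundary.
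\end{thm}

We turn to the applications. In the overtwisted case the stabilisations disappear, and so does the hypothesis on the components.

\begin{thm}\label{thm:ot}
Let $Y$ be a connected contact three-manifold, and let $\Lambda_\pm\subset Y$ be Legendrian links, possibly empty, that both avoid some overtwisted disc. A cobordism $\Sigma\subset\R\times Y$ from $\Lambda_-$ to $\Lambda_+$ is compactly supported isotopic to an exact Lagrangian cobordism if and only if it is formally Lagrangian.
\end{thm}

In particular, \emph{every} embedded torus in the symplectisation of an overtwisted $S^3$ is isotopic to an exact Lagrangian.

Dimitroglou Rizell showed that a sufficiently stabilised knot has any given number of distinct self-concordances, and asked whether the number of stabilisations needed for this is universally bounded \cite[Question 1.4]{DR}. The next result answers this question. We identify a tubular neighbourhood of a Legendrian knot $\Lambda$ with $D^2\times\Lambda$ by means of the contact framing.

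\begin{thm}\label{thm:one}
Let $\Lambda=S_+S_-\Lambda_0$ for any Legendrian knot $\Lambda_0$. If the long knot $\kappa\subset\R\times D^2$ is a connected sum of two-bridge knots, then $\kappa\times\Lambda$ is compactly supported isotopic to a Lagrangian concordance from $\Lambda$ to itself. In the standard contact sphere, the complements of these concordances have infinitely many different fundamental groups.
\end{thm}

This is optimal. Together with \cite[Theorem 1.6]{DR} and the classification \cite{EF}, it shows that a Legendrian unknot in the standard sphere has a smoothly knotted Lagrangian self-concordance if and only if it is stabilised with both signs.

One may now hope that a fixed $k$ suffices in Theorem \ref{thm:main}(2) if we only ask for the right isotopy class, or that Theorem \ref{thm:ot} only needs a loose concave end, as in \cite{EMu}. Both statements are false. We normalise the homotopy invariant $d_3$ so that it vanishes on the standard sphere.

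\begin{thm}\label{thm:bound}
Let $\xi$ be the overtwisted contact structure on $S^3$ with $d_3=2$. For every $k\ge1$ there are Legendrian knots $K_\pm\subset(S^3,\xi)$ with the same knot type, $\tb$ and $\rot$, and with $K_+$ loose, such that:
\begin{enumerate}
\item there is no Lagrangian concordance from $S^kK_-$ to $S^kK_+$;
\item no Lagrangian concordance from $S^kK_+$ to $S^kK_-$ is smoothly isotopic to the trace of an isotopy of knots.
\end{enumerate}
\end{thm}

The trace of any isotopy between $K_-$ and $K_+$ is formally Lagrangian, and hence can be made totally real. Smaller values of $k$ fail as well, since a concordance can be stabilised along an arc. Our obstruction needs an overtwisted ambient manifold, and we have not been able to settle the following.

\begin{quest}
Is the number of stabilisations unbounded in the standard sphere too? Is every $2$-knot realised by a Lagrangian self-concordance of the unknot with $\tb=-3$ and $\rot=0$?
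\end{quest}

\section{There is no uniform bound (Proof of Theorem \ref{thm:bound})}

Let $c$ denote the contact invariant in $HF^+$ with coefficients in $\Z/2$. It vanishes for overtwisted structures, and it corresponds to the monopole contact invariant under the isomorphisms of \cite{CGH,Ta}. The following obstruction is of the type used by Baldwin and Sivek \cite{BS}.

\begin{lma}\label{lma:surgery}
Let $C$ be a Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$ in the symplectisation of a closed contact three-manifold $Y$, and let $M_\pm$ be the Legendrian surgeries on $\Lambda_\pm$. If $c(M_-)\ne0$, then $c(M_+)\neq0$. The converse holds if $C$ is smoothly isotopic to the trace of an isotopy.
\end{lma}
\begin{proof}
Attach a Weinstein handle to $[T_-,T_+]\times Y$ along $\Lambda_+$. Its core and $C$ form a Lagrangian disc with concave boundary $\Lambda_-$. The union of this disc and the concave boundary has a neighbourhood that is a Weinstein handle attachment along $\Lambda_-$. The complement of this neighbourhood is a strong symplectic cobordism from $M_-$ to $M_+$. By \cite{Ec}, the map that it induces in monopole Floer homology takes the invariant of $M_+$ to that of $M_-$. Under the last assumption the cobordism is diffeomorphic to a product, so the map is an isomorphism.
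\end{proof}

Non-loose torus knots that survive many stabilisations appear in \cite{Ma2,EMM}. We check what we need directly for one family. Put
$$m=k+2,\qquad p=2m-1,\qquad q=3m-1.$$
Then $p/2=[m,2]$ and $q/(q-3)=[2,\dots,2,3,2]$ as negative continued fractions, the latter of length $m$. Take five Legendrian push-offs of the standard unknot in the standard sphere, and perform contact surgeries with coefficients $+1$, $+1$, $-p/2$ and $-q/(q-3)$ on four of them. The result is $S^3$, in which the fifth becomes a Legendrian negative torus knot $K_-$ of type $T_{p,-q}$ with $\tb=-pq$; see \cite[Sections 2 and 3]{Ma2}.

Each rational surgery stands for Legendrian surgeries on a chain of successive push-offs \cite{DGS}, and we must choose the signs of the stabilisations. We give the first knot of the first chain $m-1$ positive stabilisations. In the second chain we give the first knot a negative stabilisation, and knot number $m-1$ an additional positive one.

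Let $A_1$ and $A_2$ be the tridiagonal matrices that have the two continued fractions on the diagonal and $-1$ next to it. After sliding each knot of a chain over its predecessor, the linking matrix and the vector of rotation numbers become
$$\mathsf{Q}=E-vv^T,\qquad E=\operatorname{diag}(1,1,-A_1,-A_2),\qquad \rho=(0,0\,|\,m-1,0\,|\,{-1},0,\dots,0,1,0).$$
Here $v$ is the sum of the basis vectors of the two $(+1)$-surgeries and of the first knots of the two chains, and $K_-$ has linking vector $-v$. We have $(A_1^{-1})_{11}=2/p$, while the entries of $A_2^{-1}$ in positions $(1,1)$, $(1,m-1)$ and $(m-1,m-1)$ are $(q-3)/q$, $2/q$ and $2(m-1)/q$. Hence
$$1-v^TE^{-1}v=\frac1{pq},\qquad \rho^TE^{-1}v=\frac{q-5p}{pq},\qquad \rho^TE^{-1}\rho=-\frac{2(m-1)^2}{p}-\frac{5(m-2)}{q}.$$
By the first identity, $\mathsf{Q}$ has the same signature $-m$ as $E$, and $\mathsf{Q}^{-1}=E^{-1}+pq\,E^{-1}vv^TE^{-1}$. It follows that $\rho^T\mathsf{Q}^{-1}\rho=8-m$. The formulas of \cite[Lemma 6.6]{LOSS} and \cite{DGS} now give
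$$r:=\rot(K_-)=\rho^T\mathsf{Q}^{-1}v=q-5p,\qquad d_3=\tfrac14\big((8-m)+3m-2(m+4)\big)+2=2.$$
So the ambient contact structure is $\xi$, for every $k$.

Let $(M,\eta)$ be the Legendrian surgery on $S^kK_-$. It is a contact $-(2k+1)$-surgery on the fifth unknot. Smoothly, $M=-S^3_N(T_{p,q})$ with $N=pq+2k+1$, which is a small Seifert fibred $L$-space. For contact structures given by such diagrams, the equality of $d_3(\eta)$ with the correction term $d(M,\mathfrak t_\eta)$ implies that $c(\eta)\ne0$; see \cite{LS} and \cite[Theorem 1.3]{Ma1}.

The first Chern class of the surgery cobordism evaluates to $r$ on a generator, so
$$d_3(\eta)=2+\frac{N-r^2}{4N}.$$
Write $|r|=N-2s$. Our choice of $m$ gives $2s=pq-p-q-1$, that is, $s=g-1$ for the genus $g$ of $T_{p,q}$. The surgery formula \cite[Proposition 1.6]{NW} gives
$$d(M,\mathfrak t_\eta)=-\frac{(N-2s)^2-N}{4N}+2V_s(T_{p,q}),$$
and $V_{g-1}=1$ for a positive torus knot. The two numbers agree, so $c(\eta)\ne0$.

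Finally, let $K_+$ be a loose knot with the same knot type, $\tb$ and $\rot$ as $K_-$. Legendrian surgery on $S^kK_+$ is overtwisted, and both claims follow from Lemma \ref{lma:surgery}. \qed

\section{Proof of the applications (Theorems \ref{thm:ot} and \ref{thm:one})}

\subsection{Building blocks}\label{sec:blocks}

We use the contact form $dz-y\,dx$ on one-jet spaces, and write $\theta$ for the tautological form on a cotangent bundle.

\emph{Traces.} A Legendrian isotopy of links gives a union of Lagrangian concordances that is smoothly isotopic to its trace \cite{Ch}. If the isotopy is supported in an open set $B$, the concordances can be taken cylindrical outside $\R\times B$.

\emph{Arches.} In a standard neighbourhood $J^1S^1$ of a Legendrian knot $\Lambda$, the Liouville form restricts to $e^tdz$ on $\{y=0\}$. Hence $\gamma\times\Lambda=\{y=0,\ (t,z)\in\gamma\}$ is Lagrangian for every embedded curve $\gamma$ in the $(t,z)$-plane. If $\gamma$ has the shape $\cap$, we get an annulus whose concave boundary consists of two Reeb push-offs of $\Lambda$. We call it an arch.

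\emph{Strips.} The map
\begin{equation}\label{eq:psi}
\Psi(t,x,p_t,p_x)=(t,\,x,\,y=e^{-t}p_x,\,z=e^{-t}p_t),\qquad \Psi^*\big(e^t(dz-y\,dx)\big)=dp_t-\theta,
\end{equation}
gives a Weinstein chart for the cylinder over a Legendrian. We call such charts \emph{cylindrical}.

Let $Q=[s_0,s_1]_s\times[0,1]_x$ be a strip in a Lagrangian surface, with a Weinstein chart in $T^*Q$. Let $(\bx,\by,\bz)(u)$ be an embedded Legendrian arc in $J^1[0,1]$ that equals the zero section near its endpoints. If $h(s)$ is a function with $h,h'>0$, then
\begin{equation}\label{eq:strip}
(s,u)\mapsto(s,x,p_s,p_x)=\big(s,\ \bx(u),\ h'(s)\bz(u),\ h(s)\by(u)\big)
\end{equation}
is an embedding on which $\theta=d(h\bz)$. When it fits into the chart, we can substitute it for $Q$. Where the chart is cylindrical, $s-t$ is constant and $h$ is a multiple of $e^s$, the result is the cylinder over a rescaled copy of the arc. If the strip runs from $Y_-$ to $Y_+$, has this form at both ends, and the arc is $S^k$ of the zero section, we call the result a \textbf{$k$-fold stabilisation} along the core of the strip, or along any arc isotopic to the core.

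\emph{Loose unknots.} Every neighbourhood of an overtwisted disc contains arbitrarily many disjoint overtwisted discs. Connected sum with the boundary of one of them preserves the knot type, raises $\tb$ by one, and changes $\rot$ by $+1$ or $-1$, as we please. We also need the following case of the classification of loose knots \cite{Dy,EF,CC}.

\begin{lma}\label{lma:loose}
Let $\Delta$ be an overtwisted disc in a connected open subset $M$ of a contact three-ball. Two oriented Legendrian knots in $M\setminus\Delta$ that bound embedded discs in $M$, and have the same $\tb$ and $\rot$, are Legendrian isotopic in $M$.
\end{lma}

\subsection{A Lagrangian disc cap}

\begin{prp}\label{prp:cap}
Let $B$ be an open contact three-ball that contains an overtwisted disc $\Delta$. There is a Legendrian unknot $K\subset B\setminus\Delta$ with $\tb=1$ and $\rot=0$ that is the concave boundary of a Lagrangian disc $D_+\subset[0,\infty)\times B$. Relative to its boundary, $D_+$ is smoothly isotopic to a disc on which $t$ is a Morse function with three critical points.
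\end{prp}
\begin{proof}
The idea is to move a stabilisation from one end of an arch to the other. All knots are chosen disjoint from $\Delta$.

Let $\Lambda_1$ be the boundary of another overtwisted disc and $\Lambda_0$ a small Reeb push-off. Since $\tb(\Lambda_1)=0$, they form a trivial link, and they are the concave boundary of an arch. Orient the arch, and orient its ends so that $\partial_t$ followed by the tangent vector is a positive basis. We may assume that $\rot(\Lambda_0)=1$ and $\rot(\Lambda_1)=-1$. A connected sum turns $\Lambda_0$ into an unknot $K$ with $\tb=1$ and $\rot=0$ that is still unlinked from $\Lambda_1$. By Lemma \ref{lma:loose}, $S_+K$ is Legendrian isotopic to $\Lambda_0$ in $B\setminus\Lambda_1$. We now make three choices, in this order.

First, take a positively oriented $\cup$-shaped strip $[0,1]_s\times[0,1]_x$ in $(0,1]\times K$. Its edges $s=0$ and $s=1$ lie in the level $t=1$, and $s=t$ near the edge $s=1$. Fix a Weinstein chart that is cylindrical near that edge, and let $(\bx,\by,\bz)$ be a positive stabilisation of the zero section. Choose $c>0$ so small that \eqref{eq:strip} fits into the chart over $s\in[1/2,1]$ whenever $h,h'\le10c$. Taking $h=ce^s$ near $s=1$ changes the knot at level $1$ into a positive stabilisation $K'$ of $K$.

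Second, let $C\subset[1,\infty)\times B$ be a Lagrangian annulus with concave boundary $K'\cup\Lambda_1$, made of a trace followed by the arch. Prolong the strip beyond the edge $s=0$, across $C$ to $\{1\}\times\Lambda_1$, and then down the cylinder over $\Lambda_1$ to the level $t=0$. This gives a strip $[s_0,1]\times[0,1]$ with $s=s_0+t$ near the new edge. Extend the chart so that it is cylindrical there.

Third, choose $h$ with $h,h'>0$ that equals $ce^s$ near $s=1$, is a multiple of $e^s$ near $s=s_0$, and satisfies $h,h'\le10c$. We can make $h$ and $h'$ as small as we like on $[s_0,1/2]$, so that \eqref{eq:strip} fits into the whole chart.

After the substitution \eqref{eq:strip}, the pieces $[0,1]\times(K\cup\Lambda_1)$ and $C$ join to an embedded Lagrangian annulus. Since $\partial_s=\partial_t$ at both ends of the strip, both stabilisations are positive, and the concave boundary is $K\cup S_+\Lambda_1$. The knot $S_+\Lambda_1$ has $\tb=-1$ and $\rot=0$. By Lemma \ref{lma:loose} it is Legendrian isotopic in $B\setminus K$ to a standard unknot in a Darboux ball. We attach from below a trace and the standard Lagrangian disc, and extend $K$ cylindrically. After a translation this is $D_+$.

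A smooth isotopy of the arc undoes the substitution, at the cost of level-preserving traces at the two ends of the strip. Traces contain no critical points of $t$. The arch can be perturbed to have one saddle and one maximum, and the standard disc contributes one minimum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ot}}

The condition is clearly necessary. Suppose that $\Sigma$ is formally Lagrangian. Let $B$ be a ball around the overtwisted disc that avoids $\Lambda_\pm$. Since $\R\times B$ is a regular neighbourhood of a line, we can isotope $\Sigma$ off it by general position. We describe the case when $\Sigma$ is connected. In general one does the same for all components at once, using disjoint overtwisted balls in $B$, one for each component.

Take $\Delta$, $K$ and $D_+$ as in Proposition \ref{prp:cap}, and let $U=S_+S_-K$, with the stabilisations in a small Darboux ball. By Lemma \ref{lma:loose}, $U$ is the convex boundary of a Lagrangian disc $D_-\subset\R\times B$ that is isotopic to a disc with a single critical point. Choose a ball $B'\subset B$ that contains $\Delta$, avoids the Darboux ball, and meets $K$ in an unknotted arc. Let $a\subset K\cap U$ be a slightly longer arc.

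Take $T$ so large that $\Sigma$ is cylindrical for $|t|\ge T-1$. Let $E\subset[-T,T]\times B$ be the trace of an isotopy from $U$ to $K$ supported in the Darboux ball. Attaching translates of $D_\pm$ to $E$ gives a sphere $\mathcal S\subset\R\times B\cong\R^4$ which, up to isotopy, has four critical points. Such a sphere is unknotted by Scharlemann's theorem \cite{Sc}. Hence $\Sigma$ is isotopic to the connected sum $\Sigma\sharp\mathcal S$, which we form using a tube in $(-T,T)\times(Y\setminus B')$.

Let $\Sigma'=\Sigma\sharp E$ be the part of this surface in $[-T,T]\times Y$, and put $A=[-T,T]\times a$. The surface $\Sigma'\setminus A$ is connected, meets both ends, and is orientable exactly when $\Sigma$ is. The counts of complex tangencies vanish on $\Sigma\sharp\mathcal S$, and $D_\pm$ and $A$ are Lagrangian. Thus the counts vanish on $\Sigma'\setminus A$.

Theorem \ref{thm:main}, with $I_-\subset U$ and $I_+\subset K$, now gives an exact Lagrangian cobordism from $\Lambda_-\cup S^kU$ to $\Lambda_+\cup S^kK$. It contains $A$, and for small $\epsilon$ it meets $[-T,T]\times B'$ only in $A$.

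Next we cancel the stabilisations. Let $a'$ be the connected sum of $a$ with the boundaries of $2k$ overtwisted discs in $B'\setminus\Delta$, chosen so that $\tb$ increases by $2k$ and $\rot$ is unchanged. Replace $A$ by $[-T,T]\times a'$. The cobordism remains exact Lagrangian, since $\lambda$ and its primitive vanish on the strip. Its two ends in $B$ are now unknots that avoid $\Delta$ and have the invariants of $U$ and of $K$. By Lemma \ref{lma:loose} we can close them off in $\R\times B$ by traces followed by $D_-$ and $D_+$. Attaching discs preserves exactness, so the result $L$ is an exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$.

The isotopies used in the middle part move its boundary only inside $B$. Therefore $L$ is compactly supported isotopic to $\Sigma\sharp\mathcal S'$, where $\mathcal S'$ is obtained from $\mathcal S$ by inserting traces of isotopies of knots in $B$. This sphere again has four critical points, so $L$ is isotopic to $\Sigma$. \qed

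\subsection{Proof of Theorem \ref{thm:one}}

The surfaces $\kappa\times\Lambda$ are spun annuli, as in \cite[Section 3]{DR}. We make them Lagrangian directly, using loops of three parallel copies of $\Lambda$. The loops come from the travelling zig-zag of \cite{CFP}; see \cite{Mi,DET} for cyclic permutations of parallel copies. The new point is that the two signs of stabilisation give two different loops.

\begin{lma}\label{lma:tori}
Fix a standard neighbourhood $J^1S^1$ of $\Lambda=S_+S_-\Lambda_0$. There are two tori $T_\pm$, foliated by closed Legendrian curves, that coincide with $\{y=0\}$ near $\Lambda$. The torus $T_\pm$ bounds a solid torus that has $\Lambda$ as a longitude and lies on the side $\pm y\ge0$ near $\Lambda$.
\end{lma}
\begin{proof}
Consider the circle $O=\{(y,z)=(2-\cos u,\sin u)\}$, and put $\ell=\oint_Odz/y>0$. The torus $(\R/\ell\Z)\times O\subset J^1(\R/\ell\Z)$ is foliated by the Legendrian curves $dx=dz/y$. Each of them closes up after one turn in each factor, so it is a longitude of the enclosed solid torus. Its front consists of two graphs over $z\in[-1,1]$, whose horizontal distance varies monotonically from $0$ to $\ell$. So the front has no crossings and forms a single zig-zag, and the leaf is a stabilisation of the zero section. After rescaling, this model fits into a standard neighbourhood of any Legendrian knot.

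The contactomorphism $(x,y,z)\mapsto(x,-y,-z)$ exchanges the two signs of stabilisation and reverses the orientation of the contact planes. Hence, for the two signs, the solid tori lie on opposite sides of the oriented leaf within the oriented contact planes. As $\Lambda$ is a stabilisation of either sign, it is a leaf of a torus of each kind.

Near $\Lambda$ the leaves of such a torus are one-jets $j^1f_c$ with $f_0=0$ and $\partial_cf_c>0$. A fibre-preserving isotopy of the $(x,z)$-cylinder makes the functions $f_c$ constant for small $c$. The induced contact isotopy, suitably cut off, fixes $\Lambda$ and straightens the torus.
\end{proof}

Consider the link $\{y=0,\ z\in\{z_1,z_2,z_3\}\}$, where $0=z_1<z_2<z_3$ are small. Slide its components through the leaves of $T_\pm$, so that the first moves to the second, the second to the third, and the third around the torus to the first. This is a loop of Legendrian links.

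A slight enlargement of the solid torus is a tubular neighbourhood $D^2\times\Lambda$ in which the leaves have the form $\{\mathrm{pt}\}\times\Lambda$. We can shrink it into the standard neighbourhood. Our loop is therefore smoothly homotopic to $\beta_\pm\times\Lambda$, where $\beta_\pm$ is the braid whose third strand passes the other two on the side $\pm y>0$. These two braids are $\sigma_2\sigma_1$ and $\sigma_2^{-1}\sigma_1^{-1}$. The group that they generate contains
$$\sigma_1^2=(\sigma_1\sigma_2)^2(\sigma_2\sigma_1)^{-1}\quad\text{and}\quad\sigma_2^2=(\sigma_2\sigma_1)^2(\sigma_1\sigma_2)^{-1}.$$

A two-bridge knot has a continued fraction expansion of even length with even entries. Its long version $\kappa$ thus consists of a vertical strand beside a $\cup$ joining strands $2$ and $3$, then a word $\beta$ in $\sigma_1^{\pm2}$ and $\sigma_2^{\pm2}$, and then a $\cap$ joining strands $1$ and $2$ beside the remaining strand. The first and last parts lie in the $(t,z)$-plane, so their products with $\Lambda$ are Lagrangian. The middle part is realised by the trace of a Legendrian loop. This gives the concordance for $\kappa$, and concatenation gives it for connected sums.

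Now suppose that $\Lambda$ lies in the standard sphere, and let $\kappa_n$ be the sum of $n$ trefoils. Let $\mu$ be the meridian and $l$ the contact longitude of $\Lambda$. By Seifert--van Kampen, the complement of $\kappa_n\times\Lambda$ has the fundamental group
$$G_n=\pi_1(S^3\setminus\Lambda)\star_{\Z\mu\times\Z l}\big(\pi_1(\R^3\setminus\kappa_n)\times\Z l\big).$$

There is a representation of $\pi_1(S^3\setminus\Lambda)$ in $SU(2)$ that takes $l$ to $\pm1$ and $\mu$ to a matrix with eigenvalues $\zeta^{\pm1}\ne\pm1$. If $|\tb(\Lambda)|\neq1$, take an abelian one with $\zeta^{\tb(\Lambda)}=\pm1$. Otherwise $\Lambda$ is knotted, since a doubly stabilised unknot has $\tb\le-3$. Then the surgery along $l$ has a non-cyclic representation by \cite{KM}, and this will do because $\mu$ normally generates.

The matrices
$$\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\zeta&0\\1-\zeta^2-\zeta^{-2}&\zeta^{-1}\end{pmatrix}$$
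satisfy the braid relation and do not commute. So the representation extends to each trefoil summand, with non-abelian image in $SL_2(\C)$. Each of these $n$ extensions can be conjugated independently by the centraliser of the image of $\mu$. Hence $\dim\operatorname{Hom}(G_n,SL_2(\C))\ge n$, and the $G_n$ fall into infinitely many isomorphism classes. \qed

\section{Constructing the approximation (Proof of Theorems \ref{thm:main} and \ref{thm:unique})}

We work in the relative setting of Theorem \ref{thm:main}(3), where $A$ may be empty. Every isotopy below is fixed near $A$ and can be made arbitrarily small.

\subsection{Making the cobordism totally real}

We approximate $\partial\Sigma$ by a Legendrian link and extend this isotopy over the collars. Then $\Sigma$ is Lagrangian near $A\cup\partial\Sigma$.

Consider an oriented component of $\Sigma\setminus A$. By the relative form of Lai's formulas (see \cite{Fo}), $n_++n_-$ is the sum of the tangent and normal Euler numbers, and $n_+-n_-$ is the first Chern number of $X$, all taken relative to the Lagrangian boundary. A stabilisation in $I_+$ changes the contact framing by one and the rotation number by $\pm1$, according to its sign. A stabilisation in $I_-$ has the opposite effect on the relative numbers. The four kinds of stabilisation thus change $(n_+,n_-)$ by $\pm(1,0)$ and $\pm(0,1)$. In the same way they change $n$ by $\pm1$ on a non-orientable component.

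So, after stabilising, $\Sigma$ is formally Lagrangian relative to $A$. No stabilisation is needed in case (2). By the $h$-principle we may now assume that $\Sigma$ is totally real, and it remains to prove (2) and (3) for such a surface.

\subsection{A standard neighbourhood}

The following is a version of \cite[Proposition 4.1]{DR} that does not require orientability. Put $\sigma=-\lambda|_{T\Sigma}$, and let $\Gamma\subset T^*\Sigma$ be its graph.

\begin{lma}\label{lma:nbhd}
The identification $\Gamma\cong\Sigma$ extends to an embedding $\Phi$ of a neighbourhood of $\Gamma$ into $X$ such that $\Phi^*\lambda=d\phi-\theta$ for a function $\phi$. Near $\partial\Sigma$, the map $\Phi$ is a cylindrical chart and $\phi=p_t$.
\end{lma}
\begin{proof}
Write $\omega=d\lambda$ and $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$. On a tangent plane $V$ of $\Sigma$ we have $\omega(u,v)=\langle\Omega u,v\rangle$ for a skew endomorphism $\Omega$ with $\Omega^2=-\nu^2$. Here $0\le\nu<1$, since $V$ is totally real. The plane $\{Jv+b\Omega v:v\in V\}$ is transverse to $V$, and
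$$\omega(Ju+b\Omega u,Jv+b\Omega v)=(1+2b+\nu^2b^2)\,\omega(u,v).$$
Taking $b=-1/(1+\sqrt{1-\nu^2})$ gives a smooth field of Lagrangian complements to $T\Sigma$. Near $\partial\Sigma$ we interpolate to the fibre directions of a cylindrical chart. This is possible because the Lagrangian complements of a Lagrangian plane form an affine space.

The forms $-d\theta$ and $\omega$ agree on $T\Gamma\cong T\Sigma$. There is a unique extension to a symplectic bundle map along $\Gamma$ that takes the cotangent fibres to the chosen complements. Moser's argument, relative to the boundary, turns it into a symplectic embedding $\Phi$. The closed form $\Phi^*\lambda+\theta$ restricts to zero on $\Gamma$, so it has a primitive $\phi$ that vanishes on $\Gamma$. By \eqref{eq:psi}, $\phi=p_t$ near the boundary.
\end{proof}

It therefore suffices to find a surface close to $\Gamma$ on which $\theta$ has a primitive that equals $p_t$ near the boundary.

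\subsection{Reduction to a square}

\emph{Step (I): Cutting along arcs.} Choose disjoint arcs, with endpoints on $A\cup\partial\Sigma$ but not on $I_\pm$, that cut each component of $\Sigma\setminus A$ into a disc. Let $G$ be the union of these arcs with $A\cup\partial\Sigma$.

Take a function $F_0$ on $\Sigma$ that equals $-f$ near $A$ and zero near $\partial\Sigma$. The section $(F_0,\sigma)$ of $J^1\Sigma$ is holonomic near $A\cup\partial\Sigma$. Apply holonomic approximation \cite[3.1.1]{EMi} relative to this set. After a small isotopy of the arcs, we obtain a function $F$ on $\Sigma$ that equals $F_0$ near $A\cup\partial\Sigma$, and for which $dF$ is arbitrarily close to $\sigma$ near $G$. Using a cut-off function, we make a $C^0$-small change of $\sigma$ after which $\tau=\sigma-dF$ vanishes near $G$.

In each disc, the support of $\tau$ lies in the interior of an embedded square $Q=[0,1]_s\times[0,1]_x$ whose edges $s=0$ and $s=1$ lie in $I_-$ and $I_+$. We choose the coordinates so that $\partial_s=\partial_t$, and $s-t$ is constant, near these two edges.

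\emph{Step (II): Removing the integrals along vertical lines.} The function $H(x)=\int_0^1\tau(\partial_s)\,ds$ has compact support in $(0,1)$. This term is the reason for the lengthening in \cite{DR}. We remove it by wiggling the vertical lines instead.

Let $\chi_1(s)$ be a bump function in $(0,1)$ whose support lies above that of $\tau$. Let $\chi_2(x)$ be a bump function in $(0,1)$ that equals $1$ on the support of $H$. For a small $\delta>0$ and any $M$, the map
$$\psi_M(s,x)=\big(s,\ x+\delta\chi_1(s)\chi_2(x)\sin Ms\big)$$
is a diffeomorphism of $Q$ supported in the interior. The integral of $\tau$ along the curve $s\mapsto\psi_M(s,x)$ is still $H(x)$. For $x$ in the support of $H$, the integral of $\chi_1(s)\cos(Ms)\,dx$ along this curve is
$$c_M=\delta\int_0^1\big(M\chi_1^2\cos^2Ms+\chi_1\chi_1'\sin Ms\cos Ms\big)\,ds,$$
which is independent of $x$ and tends to infinity with $M$. Subtract from $\tau$ the form
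$$c_M^{-1}\,(H\circ x\circ\psi_M^{-1})\,\chi_1(s)\cos(Ms)\,dx.$$
For large $M$ this is a $C^0$-small change, and afterwards the integrals along all the curves vanish.

Now fix $M$ and use $\psi_M$ as the new coordinates on $Q$. The function $\int_0^s\tau(\partial_s)\,ds$ has compact support in the interior of $Q$, and we add it to $F$. We have arranged that
$$\sigma=dF+g(s,x)\,dx\ \text{ on each square},\qquad \sigma=dF\ \text{ elsewhere},$$
where $g$ has compact support in the interior of $Q$, and $F$ still vanishes near $\partial\Sigma$.

\subsection{Constructing the Lagrangian}

\begin{prp}\label{prp:coil}
For every $\epsilon>0$ and all large $k$, the graph of $g\,dx$ in $T^*Q$ is taken by an $\epsilon$-small isotopy to an embedded square on which $\theta=dZ$ for a function $Z$, such that:
\begin{itemize}
\item near the edges $x=0,1$ the isotopy is constant and $Z=0$;
\item near the edges $s=0,1$ the isotopy passes through cylinders in the sense of \eqref{eq:psi}, it ends at the cylinder over $S^k$ of the zero section, and $Z=p_s$.
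\end{itemize}
\end{prp}
\begin{proof}
\emph{The model coil.} For $W\ge1$, choose a smooth map $\bx_W\colon[0,1]\to[0,1]$ that is the identity outside $(1/4,3/4)$ and maps this interval into itself. We require it to have exactly $2W$ critical points, all non-degenerate, with critical values alternately $2/3$ and $1/3$. Its total variation on $[1/4,3/4]$ exceeds $2W/3$.

Let $\chi\ge0$ be a bump function in $(0,1)$ with maximum $1$ that equals $1$ on $[1/4,3/4]$, and put
$$\by_W=c\,\chi\,\bx_W'\big/\sqrt{(\bx_W')^2+\eta^2},$$
where $c>0$ is determined by $\int\by_W\,d\bx_W=1$. For small $\eta>0$ we have $|\by_W|\le c\le2/W$. On $[1/4,3/4]$, the function $\by_W$ is a positive multiple of $\bx_W'$.

\emph{The surface.} Divide $[0,1]$ into $2N$ consecutive intervals $U_j=[u_{j-1},u_j]$ of length $\ell=1/(2N)$. We call the middle half of $U_j$ its \emph{core}. Given integers $W_j\ge W$, define on $U_j$
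$$\bx(u)=u_{j-1}+\ell\,\bx_{W_j}\!\Big(\frac{u-u_{j-1}}{\ell}\Big),\qquad \by(u)=\by_{W_j}\!\Big(\frac{u-u_{j-1}}{\ell}\Big),$$
so that $\int_{U_j}\by\,d\bx=\ell$. Fix a constant $C>2\max(|g|+|\partial_sg|)$ and set
$$a_{2i-1}(s)=Ce^s,\qquad a_{2i}(s)=-Ce^s-\frac1\ell\int_{U_{2i-1}\cup U_{2i}}g(s,x)\,dx.$$
The functions $a_j$ and $a_j'$ vanish nowhere, and are bounded in absolute value by $4C$. Let $b(s,u)=a_j(s)\by(u)$ for $u\in U_j$, and put
$$R(s,x)=\int_0^xg(s,x')\,dx',\qquad Z(s,u)=R(s,\bx(u))+\int_0^ub(s,v)\,d\bx(v).$$
Our surface is
\begin{equation}\label{eq:coil}
(s,u)\mapsto(s,x,p_s,p_x)=\big(s,\ \bx(u),\ \partial_sZ(s,u),\ g(s,\bx(u))+b(s,u)\big).
\end{equation}
It satisfies $\theta=dZ$. By the choice of $a_{2i}$ we have $Z(s,u_{2i})=0$ for all $i$ and $s$. It follows that $Z=0$ near $u=0,1$, and that
\begin{equation}\label{eq:est}
|\bx(u)-u|\le\ell,\qquad|\partial_sZ|\le9C\ell,\qquad|b|\le8C/W.
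\end{equation}
So \eqref{eq:coil} is as close to the graph as we like when $N$ and $W$ are large.

\emph{Embeddedness and the isotopy.} In the sheared coordinates $(s,\,x,\,p_s-\partial_sR,\,p_x-g)$ on $T^*Q$, the map \eqref{eq:coil} is the case $r=0$ of
$$\iota_r(s,u)=\big(s,\ (1-r)\bx(u)+ru,\ w(s,u),\ b(s,u)\big),\qquad w(s,u)=\int_0^u\partial_sb\,d\bx,\qquad r\in[0,1].$$
The second component equals $u$ outside the cores and maps each core to itself. On the core of $U_j$, the derivative $\partial_uw=a_j'\by\bx'$ has a fixed sign and vanishes only at the critical points of $\bx$. Hence $w(s,\cdot)$ is strictly monotone there, and $\iota_r$ is injective. At a critical point of $\bx$ we have $\partial_ub=a_j\by'\ne0$, so $\iota_r$ is also an immersion.

The image of $\iota_1$ is the graph of a one-form, and we join it linearly to the graph of $g\,dx$. By \eqref{eq:est} and the smoothness of $R$ and $g$, the whole isotopy has size $O(1/N+1/W)$. It is constant near $u=0,1$.

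\emph{The ends.} Near $s=0,1$ we have $g=0$ and $a_j=\pm Ce^s$. So throughout the isotopy $p_s$ and $p_x$ are $e^s$ times functions of $u$, which means that the surfaces are cylinders. Moreover $Z=\partial_sZ=p_s$ on \eqref{eq:coil}.

The Legendrian end has the front $(\bx,e^{-s}Z)$, up to a constant rescaling. Along each core the height of this front is strictly monotone, so there are no crossings. The front consists of $W_j$ stacked zig-zags over $U_j$, ascending for odd $j$ and descending for even $j$. It is therefore the zero section with $\sum_iW_{2i-1}$ stabilisations of one sign and $\sum_iW_{2i}$ of the other. For any $k\ge NW$ we can make both sums equal to $k$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Over each square we take the surface of Proposition \ref{prp:coil} and translate it fibrewise by $dF$. Elsewhere we take the graph of $dF$. The function $F$ and the coordinates were fixed before $N$ and $W$, so the resulting surface is joined to $\Gamma$ by an arbitrarily small isotopy. Let $L$ be its image under $\Phi$. Extending $Z$ by zero, we have
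$$\lambda|_{TL}=d(\phi-F-Z).$$
Near the boundary, $F=0$ and $Z=p_t=\phi$, so this primitive vanishes there. Thus $L$ is an exact Lagrangian cobordism with the required ends. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

Let $\Sigma_r$, $r\in[0,1]$, be the totally real isotopy, and identify each $\Sigma_r$ with $L_0$. The charts $\Phi_r$ of Lemma \ref{lma:nbhd} can be chosen smoothly in $r$, and independent of $r$ near the boundary. For $i=0,1$ we have $\sigma_i=-df_i$, where $f_i$ vanishes near the boundary.

In Step (I) we choose the cutting arcs disjoint from $\gamma_0$, so that the square is a strip around $\gamma_0$. We use parametric holonomic approximation \cite[3.1.2]{EMi} relative to $r=0,1$, where the holonomic sections $j^1(-f_i)$ are already given. This yields a smooth family of squares and of forms $\tau_r$, with $\tau_0=\tau_1=0$.

By compactness, Step (II) and Proposition \ref{prp:coil} can be carried out with one choice of the cut-off functions and of $M$, $C$, $N$ and $W_j$ for all $r$. Their formulas depend smoothly on $\tau_r$. We obtain a family of exact Lagrangian cobordisms that is constant near the boundary. Since the primitives vanish there, the family is generated by a Hamiltonian with compact support in the interior of $X$.

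For $r=0,1$ we have $g=0$. Then \eqref{eq:coil} is the substitution \eqref{eq:strip}, with $h=e^s$, in a Weinstein chart of $L_r$. The two ends of the family are therefore $k$-fold stabilisations of $L_0$ and $L_1$ along $\gamma_0$ and $\gamma_1$. \qed

\end{document}
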